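\documentclass[11pt]{amsart}
\usepackage{palatino}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\title{Nodal cells and the fermion density matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\rho$ be the thermal density matrix of $N$ fermions in $\R^d$ or in a flat torus, $d\geq 2$, viewed as a function of one configuration and of the imaginary time. Its nodal cells are the connected components of the set $\rho\neq 0$. We prove that a system with Coulomb interaction has exactly two nodal cells. This holds for any number of particles of each spin, at every positive temperature and for every reference configuration away from the singularities of the potential. No genericity is assumed. It settles, for Coulomb systems, the positive temperature form of the two nodal cell conjecture, which goes back to Ceperley. The proof studies $\rho$ along the faces of a Voronoi decomposition, near the diagonal where all the particles meet. The method also applies to spin polarized fermions in an arbitrary potential and to short range interactions.
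\end{abstract}

\maketitle

\section{Introduction}\noindent
In this paper we count the nodal cells of the thermal density matrix of a system of fermions. Let $M$ be $\R^d$ or a flat torus $\R^d/\Lambda$, with $d\geq 2$. The indices $1,\dots,N$ are divided into \emph{species}, for instance spin up and spin down, and at least one species has two or more elements. Let $G$ be the group of permutations preserving each species and let $U$ be a $G$-invariant potential on $M^N$. We denote by $K_t$ the kernel of $e^{-tH}$, where $H=-\frac12\Delta+U$. The \emph{density matrix} with \emph{reference configuration} $y\in M^N$ is, up to a constant factor,
$$
\rho(x,t):=\sum_{\sigma\in G}\sgn(\sigma)\,K_t(x,\sigma y).
$$
Its \emph{nodal cells} at inverse temperature $\beta$ are the connected components of
$$
\{(x,t)\in M^N\times(0,\beta] \mid \rho(x,t)\neq 0\}.
$$
The \emph{reach} of $y$ at time $t$ is the set of end points $\gamma(t)$ of the continuous paths $\gamma:[0,t]\to M^N$ such that $\gamma(0)=y$ and $\rho(\gamma(s),s)>0$ for $0<s\leq t$. We say that the reach is \emph{maximal} if it equals $\{x\mid\rho(x,t)>0\}$ for every $t>0$.

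Our main result concerns potentials of Coulomb type, see Definition \ref{def:coulomb}. They include atoms, molecules, trapped electrons, and the electron gas in a periodic box with the Ewald interaction.
\medskip\par\noindent
\underline{\bf Main Theorem} {\it Let $U$ be of Coulomb type and let $y_1,\dots,y_N$ be any distinct points, none of them at a nucleus. Then $\rho$ has exactly two nodal cells for every $\beta>0$, and the reach of $y$ is maximal.}
\medskip\par\noindent
This proves, at positive temperature and for Coulomb systems, the following expectation. It originates in the work of Ceperley \cite{C1}, \cite{C2} and was developed by Mitas \cite{M1}, \cite{M2}.
\medskip\par\noindent
\underline{\bf Two cell conjecture} {\it In dimension $d\geq 2$, apart from exceptional systems, the ground state and the density matrix of a system of fermions have only two nodal cells.}
\medskip\par\noindent
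Let us recall where the question comes from and what is known. The restricted path integral method \cite{C1}, \cite{C2} avoids the fermion sign problem by summing only over paths which stay in the reach. The number of cells decides which permutations of the particles such paths can perform. The closest earlier results are these:
\begin{itemize}
\item[$\circ$] Ceperley \cite{C1} showed that $G$ permutes the cells transitively and related the nodes at high temperature to Voronoi polyhedra. He found numerically that some free systems have two cells.
\item[$\circ$] Mitas \cite{M1}, \cite{M2} obtained two cells for several spin polarized models without interaction, and extended the argument to their density matrices.
\item[$\circ$] Two species which do not interact have at least four cells. Bressanini, Ceperley and Reynolds \cite{BCR} gave evidence that correlation joins these cells in the beryllium atom. Mitas showed the same effect for pairing trial functions.
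\end{itemize}
We know of no earlier count for the exact density matrix of a general interacting system. Our results do not pass to the limit $\beta\to\infty$, so we make no claim on the ground state form of the conjecture, for which see \cite{B}.

The method is as follows. For small $t$ the sign of $\rho(x,t)$ is decided by the point $\sigma y$ nearest to $x$. We look for faces of the resulting Voronoi decomposition through which two regions of the same sign communicate. Every triangle formed by points $y_i$ of one species, and containing no other point of that species, provides such a face. The potential plays no role here, and in section 4 we obtain:
\medskip\par\noindent
\underline{\bf Theorem} {\it Assume that there is only one species and that $y_1,\dots,y_N$ are distinct and do not lie on one geodesic. Then, for every admissible potential, $\rho$ has exactly two nodal cells and the reach is maximal.}
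\medskip\par\noindent
For the ideal gas in $\R^d$ we deduce that each single slice $\{x\mid\rho(x,t)\neq0\}$ has two components. For interacting systems we count only the cells in space-time.

Triangles do not join the cells created by different species, and there are no triangles if the points are collinear. In these cases the free nodes cross along a face, and one has to show that the interaction opens the crossing. To first order in $t$ this is decided by alternating sums of integrals of $U$ along segments, which we call \emph{exchange sums}. In section 5 we use them to prove:
\medskip\par\noindent
\underline{\bf Theorem} {\it Let $U$ be a continuous pair potential on $(\R^d)^N$. Assume that the interaction between any two different species is non zero and tends to zero at infinity. Then, for $y$ in a dense open set, $\rho$ has exactly two nodal cells and the reach is maximal.}
\medskip\par\noindent
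To treat \emph{every} $y$ in the Coulomb case we slide along the face towards the diagonal $x_1=\dots=x_N$. There the external field and the regular part of the interaction disappear from the exchange sums. What remains is an explicit sum of logarithms, and in section 6 we show that it never vanishes identically.

\section{Nodal cells}\noindent
We put $n:=dN$ and $(\sigma x)_i:=x_{\sigma^{-1}(i)}$. The subgroup of even elements of $G$ is $G^+$. We always assume that the points $y_i$ of each species are distinct, since otherwise $\rho=0$. Thus the points $\sigma y$, $\sigma\in G$, are distinct.

\begin{definition}
A $G$-invariant function $U$ on $M^N$ is \emph{admissible} if $U=U_0+U_1$, where $U_0$ is continuous and bounded below and $U_1$ is a finite sum of functions $w(x_i)$ or $w(x_i-x_j)$, $i\neq j$, with $w\in L^p(M)$ and $d/2<p<\infty$.
\end{definition}\noindent
Coulomb singularities are allowed, since $1/|z|$ is locally in $L^p$ for $p<d$. From now on $U$ is admissible, and on a torus we lift it to $\R^n$. Let $b$ be the standard Brownian bridge in $\R^n$ on $[0,1]$. For $x,z\in\R^n$ and $t>0$ we put
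$$
A_t(x,z):=t\int_0^1U\big((1-s)x+sz+\sqrt t\,b_s\big)\,ds,\qquad R_t(x,z):=\E\,e^{-A_t(x,z)},
$$
and $A_0:=0$, $R_0:=1$. For $M=\R^d$ the Feynman--Kac formula \cite{S} says that
\begin{equation}\label{eq:FK}
K_t(x,z)=(2\pi t)^{-n/2}e^{-|x-z|^2/2t}\,R_t(x,z).
\end{equation}
On a torus $K_t$ is the sum of these terms over all lifts of $z$. For any function $f$ we denote its mean along a segment by
$$
\overline f(x,z):=\int_0^1f((1-s)x+sz)\,ds.
$$
The next estimates are of a classical kind. We prove them in the form that we need.

\begin{lemma}\label{lem:FK} Let $T>0$.
\begin{enumerate}
\item $\E\,e^{-2A_t(x,z)}$, hence also $R_t(x,z)$, is bounded for $t\leq T$ and $x,z\in\R^n$.
\item $R_t(x,z)$ is continuous on $[0,T]\times\R^n\times\R^n$.
\item If $U$ is continuous near the segment $[x,z]$ then, as $t\to0$,
$$R_t(x+t\eta,z)=1-t\,\overline U(x,z)+o(t),$$
uniformly for bounded $\eta$. If $U$ is $C^1$ near $[x,z]$ the error is $o(t^{3/2})$.
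\end{enumerate}
\end{lemma}
\begin{proof}
Let $Z$ be a Gaussian vector in $\R^d$ with any mean and covariance $v\cdot\mathrm{Id}$, $0<v\leq T$. H\"older's inequality gives $\E|w(Z)|\leq Cv^{-d/2p}\|w\|_p$. We apply this with $v=ts(1-s)$ or $v=2ts(1-s)$. Since $d/2p<1$ we get
\begin{equation}\label{eq:kato}
\E\; t\int_0^1\big|U_1\big((1-s)x+sz+\sqrt t\,b_s\big)\big|\,ds\leq\alpha:=C_T\sum\|w\|_p
\end{equation}
for all $x,z$ and $t\leq T$, the sum being over the summands of $U_1$. We can make $\alpha$ as small as we like, by moving continuous compactly supported approximations of the functions $w$ into $U_0$.

(1) Conditioned on its past, a bridge continues as a bridge of shorter duration. Hence, ordering the times and applying \eqref{eq:kato} repeatedly, we see that the $k$-th moment of the random variable in \eqref{eq:kato} is at most $k!\,\alpha^k$. This is Khasminskii's argument. Taking $\alpha<1/2$ and using the lower bound on $U_0$, we obtain (1).

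(2) The contribution of $U_0$ to $A_t(x,z)$ is almost surely continuous in $(t,x,z)$. That of $U_1$ has $L^1$ norm at most $\alpha$, which is arbitrarily small. So $A_t(x,z)$ is continuous in probability. By (1) the variables $e^{-A_t(x,z)}$ are uniformly integrable, and (2) follows.

(3) Let $\mathcal E$ be the event $\sup_s|b_s|\leq t^{-1/4}$. Its complement has probability $O(e^{-c/\sqrt t})$. By (1) and the Cauchy--Schwarz inequality the complement contributes $O(t^2)$ to $R_t$. On $\mathcal E$ the path stays within $O(t^{1/4})$ of the segment. Therefore $e^{-A_t}=1-A_t+O(t^2)$ and $A_t=t\,\overline U(x,z)+o(t)$ there. In the $C^1$ case we have on $\mathcal E$
$$
A_t=t\,\overline U(x,z)+t^{3/2}\int_0^1\nabla U((1-s)x+sz)\cdot b_s\,ds+o(t^{3/2})\,(1+\sup_s|b_s|).
$$
The middle term has mean zero on $\mathcal E$, by the symmetry $b\mapsto-b$.
\end{proof}\noindent
In particular $\rho$ is continuous for $t>0$, and $-2t\log K_t(x,z)\to\dist(x,z)^2$ locally uniformly as $t\to0$. The \emph{Voronoi region} of $\sigma y$ is
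$$
O_\sigma:=\{x\in M^N\mid\dist(x,\sigma y)<\dist(x,\tau y)\ \text{ for all }\tau\neq\sigma\}.
$$
On a compact subset of $O_\sigma$ the term $K_t(x,\sigma y)$ dominates the others, so $\rho(x,t)$ has the sign of $\sigma$ there for small $t$. For small $t$ we may therefore define $D_\sigma(t)$ as the component of $\{x\mid\rho(x,t)\neq0\}$ which contains $\sigma y$.

\begin{lemma}\label{lem:vor}
If $x\in O_\sigma$, then $x\in D_\sigma(t)$ for all small $t$.
\end{lemma}
\begin{proof}
By the triangle inequality, a shortest geodesic from $x$ to $\sigma y$ is a compact subset of $O_\sigma$.
\end{proof}

\begin{definition}
The \emph{exchange group} $\Gamma$ is the set of all $\sigma\in G$ such that $D_\sigma(t)=D_1(t)$ for all small $t$.
\end{definition}\noindent
We have $\rho(\tau x,t)=\sgn(\tau)\rho(x,t)$, hence $\tau D_\sigma(t)=D_{\tau\sigma}(t)$. It follows that $\Gamma$ is a subgroup of $G^+$, and that $D_\sigma(t)=D_\tau(t)$ for all small $t$ iff $\sigma^{-1}\tau\in\Gamma$. The next statement is Ceperley's tiling property \cite{C1}. We include a proof valid for singular potentials.

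\begin{proposition}\label{prop:tiling}
Let $\rho(x,t)\neq0$. Then there are $\sigma\in G$ and a continuous path $\gamma:[0,t]\to M^N$ such that $\gamma(s)=\sigma y$ for $s$ near $0$, $\gamma(t)=x$, and $\rho(\gamma(s),s)\neq0$ for $0<s\leq t$.
\end{proposition}
\begin{proof}
Choose $\delta>0$ so that the closed ball of radius $\delta$ about each $\sigma y$ lies in $O_\sigma$. For small times $\rho$ has no zero on these balls. Let $X$ be Brownian motion in $M^N$ starting at $x$. By the Markov property and the semigroup law,
$$
\exp\Big(-\int_0^sU(X_u)\,du\Big)\,\rho(X_s,t-s),\qquad 0\leq s<t,
$$
is a continuous martingale. Let $\zeta$ be its first zero, with $\zeta=t$ if there is none. Optional stopping gives, for $0<\epsilon<t$,
$$
\rho(x,t)=\E\Big[\exp\Big(-\int_0^{t-\epsilon}U(X_u)\,du\Big)\rho(X_{t-\epsilon},\epsilon)\,;\ \zeta>t-\epsilon\Big].
$$
The paths for which $X_{t-\epsilon}$ lies in none of the balls contribute at most
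$$
\sum_\sigma\int_{\dist(z,\sigma y)>\delta}K_{t-\epsilon}(x,z)\,K_\epsilon(z,\sigma y)\,dz
$$
in absolute value. By Lemma \ref{lem:FK} (1) the kernels are bounded by a constant times the free ones, so this tends to zero with $\epsilon$. Hence, for small $\epsilon$, some path with $\zeta>t-\epsilon$ ends in one of the balls. Put $\gamma(s):=X_{t-s}$ for $s\geq\epsilon$ and complete $\gamma$ inside that ball.
\end{proof}

\begin{corollary}\label{cor:count}
For every $\beta$ there are at most $[G:\Gamma]$ nodal cells. If $\Gamma=G^+$ there are exactly two, and the reach of $y$ is maximal.
\end{corollary}
\begin{proof}
By the proposition every cell contains a set $\{\sigma y\}\times(0,\epsilon)$. If $\sigma^{-1}\tau\in\Gamma$, then $\sigma$ and $\tau$ give the same cell. This proves the bound. There are at least two cells because $\rho$ takes both signs.

Let $\Gamma=G^+$ and $\rho(x,t)>0$. Take $\sigma$ and $\gamma$ as in the proposition; then $\sigma$ is even. Choose $s_0>0$ so small that $\gamma(s_0)=\sigma y$, that $\rho(y,s)>0$ for $s\leq s_0$, and that $y$ is joined to $\sigma y$ by a path $P$ in $D_1(s_0)$. By compactness $\rho>0$ on $P\times[s_0-\epsilon,s_0]$ for some $0<\epsilon<s_0$. Stay at $y$ until time $s_0-\epsilon$, run through $P$, and follow $\gamma$ after time $s_0$. This shows that $x$ is in the reach.
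\end{proof}

\section{Nodal cells and Voronoi faces}\noindent
In this section we give three ways of producing elements of $\Gamma$. First we fix coordinates. On a torus let
$$
Q:=\{z\in\R^d\mid |z|<|z-m|\ \text{ for all }m\in\Lambda,\ m\neq0\},
$$
and for $M=\R^d$ let $Q:=\R^d$. The set $Q$ is open, convex and symmetric, and it injects into $M$ with image of full measure. So, for almost every choice of the origin of $M$, each $y_i$ has a lift in $Q$. We make such a choice and denote these lifts again by $y_i$. Then
$$
\mathcal N:=\{x\in\R^n\mid x_i-y_j\in Q\ \text{ for all }i,j\}
$$
is an open neighbourhood of $0$, and for $x\in\mathcal N$ the point $\sigma y$ is strictly nearer to $x$ than its other lifts. Since $|\sigma y|=|y|$, it follows from \eqref{eq:FK} and Lemma \ref{lem:FK} (1) that $\rho(x,t)$ is a positive multiple of
\begin{equation}\label{eq:chart}
\sum_{\sigma\in G}\sgn(\sigma)\,e^{x\cdot\sigma y/t}\,\big(R_t(x,\sigma y)+O(e^{-c/t})\big),
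\end{equation}
uniformly for $x$ in a compact subset of $\mathcal N$.

\begin{definition}
The \emph{type} $S(x)$ of $x\in\R^n$ is the set of all $\sigma\in G$ which maximize $x\cdot\sigma y$.
\end{definition}\noindent
The maximization splits into one problem for each species. The type does not change if $x$ is multiplied by a positive number, or if all the points $x_i$ of one species are translated by the same vector. In particular every type occurs in $\mathcal N$.

Fix $x\in\mathcal N$ of type $S$. We say that $x$ is \emph{regular}, respectively \emph{$C^1$-regular}, if $U$ is continuous, respectively $C^1$, near the segments $[x,\sigma y]$, $\sigma\in S$. For $\eta\in\R^n$ we put
$$
F(\eta):=\sum_{\sigma\in S}\sgn(\sigma)\,e^{\eta\cdot\sigma y},\qquad
B(\eta):=\sum_{\sigma\in S}\sgn(\sigma)\,\overline U(x,\sigma y)\,e^{\eta\cdot\sigma y},
$$
the second function being defined for regular $x$. By \eqref{eq:chart} and Lemma \ref{lem:FK}, if $x$ is regular then $\rho(x+t\eta,t)$ is a positive multiple of
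\begin{equation}\label{eq:model}
F(\eta)-tB(\eta)+o(t),
\end{equation}
uniformly for bounded $\eta$. If $x$ is $C^1$-regular the error is $o(t^{3/2})$. We call $B(0)$ and the first derivatives of $B$ at $0$ the \emph{exchange sums} at $x$.

\begin{lemma}\label{lem:ray}
Let $x\in\mathcal N$ have type $S$, let $\eta\in\R^n$ and $r_0\geq0$. Assume that $\sigma$ is the only element of $S$ maximizing $\eta\cdot\sigma y$, and that $F(r\eta)\neq0$ for all $r\geq r_0$. Then $x+tr_0\eta\in D_\sigma(t)$ for all small $t$.
\end{lemma}
\begin{proof}
Choose $\delta>0$ so that the segment $[x,x+\delta\eta]$ lies in $\mathcal N$ and all its points have type contained in $S$. Its end point has type $\{\sigma\}$, so it lies in $O_\sigma$. Consider the point $x+tr\eta$, where $r_0\leq r\leq\delta/t$, and divide \eqref{eq:chart} by the exponential belonging to $\sigma$. All the exponentials are then at most $1$, and those not belonging to $S$ tend to $0$ uniformly. By Lemma \ref{lem:FK} (2) we obtain
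$$
e^{-r\eta\cdot\sigma y}F(r\eta)+o(1),
$$
uniformly in $r$. The first term has no zero on $[r_0,\infty)$ and tends to $\sgn(\sigma)$, so it is bounded away from zero. Hence, for small $t$, $\rho(\cdot,t)$ has no zero between $x+tr_0\eta$ and $x+\delta\eta$. Now apply Lemma \ref{lem:vor}.
\end{proof}

\begin{proposition}\label{prop:edge}
If some point has type $\{1,\sigma\}$ with $\sigma$ even, then $\sigma\in\Gamma$.
\end{proposition}
\begin{proof}
Take such a point $x$ in $\mathcal N$. Here $F$ is everywhere positive. Lemma \ref{lem:ray}, with $r_0=0$ and $\eta=y$ or $\eta=\sigma y$, shows that $x$ lies in both $D_1(t)$ and $D_\sigma(t)$.
\end{proof}

\begin{proposition}\label{prop:square}
Let $x\in\mathcal N$ be regular of type $S$. Assume that $S$ is generated by two disjoint transpositions, or is the symmetric group on three indices. If $B(0)\neq0$, then $S\cap G^+\subset\Gamma$.
\end{proposition}
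\begin{proof}
Up to a positive factor, $F(ry)$ is the product of the determinants $\det(e^{ry_i\cdot y_j})$ taken over the orbits of $S$ on the indices. These are positive for $r>0$, because the Gaussian kernel $e^{-r|z-z'|^2/2}$ is strictly positive definite. Moreover $F(r\sigma y)=\sgn(\sigma)F(ry)$ for $\sigma\in S$.

Let $\sigma\in S$ have the sign of $-B(0)$ and put $\eta:=\sigma y$. Choose $r_0>0$ so that $B(r\eta)\neq0$ for $0\leq r\leq r_0$. On this interval
$$\sgn(\sigma)F(r\eta)\geq0,\qquad -\sgn(\sigma)B(r\eta)\geq c>0.$$
By \eqref{eq:model}, $\rho(\cdot,t)$ has no zero on $[x,x+tr_0\eta]$ for small $t$. Then Lemma \ref{lem:ray} gives $x\in D_\sigma(t)$. The elements $\sigma$ considered form a coset of $S\cap G^+$, and the statement follows.
\end{proof}\noindent
For three collinear points $B(0)$ can vanish by symmetry. We then use the derivatives of $B$.

\begin{proposition}\label{prop:hexagon}
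Let $x\in\mathcal N$ be $C^1$-regular, and let its type $S$ be the symmetric group on $\{1,2,3\}$. Assume that $y_1,y_2,y_3$ lie on a line with unit direction $\omega$, and that the numbers $a_i:=y_i\cdot\omega$ satisfy $a_1<a_2<a_3$. If the three sums
\begin{equation}\label{eq:ell}
\ell_k:=\sum_{\sigma\in S}\sgn(\sigma)\,\overline U(x,\sigma y)\,a_{\sigma^{-1}(k)},\qquad k=1,2,3,
\end{equation}
are all non zero, then $(123)\in\Gamma$.
\end{proposition}
\begin{proof}
By Proposition \ref{prop:square} we can assume $B(0)=0$. Then $\ell_1+\ell_2+\ell_3=(a_1+a_2+a_3)B(0)=0$. We identify a point $u$ of the plane $u_1+u_2+u_3=0$ with the vector $(u_1\omega,u_2\omega,u_3\omega,0,\dots,0)$ of $\R^n$. On this plane
$$
F(u)=\det(e^{u_ka_i}),\qquad B(u)=\ell(u)+O(|u|^2),\qquad \ell(u):=\textstyle\sum_k\ell_ku_k.
$$
It is classical that $F(u)$ has the sign of $\prod_{j<k}(u_k-u_j)$, see \cite{K}. Being analytic and alternating, $F$ is $O(|u|^3)$ near $0$. The three lines $u_j=u_k$ cut the plane into six sectors, on which $F$ has alternating signs.

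We have $\ell(-1,-1,2)=3\ell_3\neq0$, and similarly for the other two lines. So the open half plane $\ell<0$ contains three consecutive boundary rays and the two sectors between them. On one of these sectors $F$ is negative. Take a closed arc $P$ of a circle centred at $0$ which crosses this sector, lies in the half plane $\ell<0$, and has its end points in the interiors of the two adjacent sectors. For $u\in P$ and $\eta=\sqrt t\,u$ the expression \eqref{eq:model} is at least
$$
t^{3/2}\big(-\ell(u)-C|u|^3+o(1)\big).
$$
We fix the radius of $P$ so small that this is positive on $P$ for small $t$.

Let $u$ be an end point of $P$. Then $F(ru)>0$ for all $r>0$. There is $r_0>0$ such that $-B(ru)\geq r|\ell(u)|/2$ for $0\leq r\leq r_0$. Since the error is $o(t^{3/2})$, the expression \eqref{eq:model} is positive at $\eta=ru$ for $\sqrt t\leq r\leq r_0$. By Lemma \ref{lem:ray} the arc $x+t^{3/2}P$ lies in $D_\sigma(t)$, where $\sigma\in S$ is the permutation which arranges the $a_i$ in the same order as the $u_k$. This $\sigma$ is even, since $F(ru)>0$ for large $r$. The two end points lie in different sectors, so they give two different even elements of $S$. Hence $\Gamma$ contains a $3$-cycle on $\{1,2,3\}$.
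\end{proof}

\section{Nodal cells and polarized fermions}\noindent
Now we construct points of the types considered above. The construction rests on the duality between optimal assignments and power diagrams, cf.\ \cite{AHA}.

\begin{definition}
Let $I$ be a species. A set $J\subset I$ of two or three indices is an \emph{empty pair}, or an \emph{empty triangle}, if the points $y_j$, $j\in J$, are affinely independent and their convex hull contains no $y_i$ with $i\in I\setminus J$.
\end{definition}\noindent
In the next lemma we consider the species $I$ alone. On any other species the choice $\xi_i=y_i$ makes the identity the only maximizer.

\begin{lemma}\label{lem:types}
Let $J\subset I$ be an empty pair or triangle. There are vectors $\xi_i$, $i\in I\setminus J$, with the following properties.
\begin{enumerate}
\item If $J=\{1,2\}$, then $\xi$ has type $\{1,(12)\}$ for all small $\xi_1,\xi_2$ orthogonal to $y_1-y_2$.
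\item If $J=\{1,2,3\}$, then for suitable $\xi_1,\xi_2,\xi_3$ the type of $\xi$ consists of the identity and one $3$-cycle on $J$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $T$ be the convex hull of the $y_j$, $j\in J$, and let $|z-z_0|=r$ be a sphere through these points. For $\epsilon>0$ the function
$$
h(z):=\dist(z,T)+\epsilon\,(|z-z_0|^2-r^2)
$$
is strictly convex and vanishes at $y_j$, $j\in J$. We take $\epsilon$ so small that $h(y_i)>0$ for $i\in I\setminus J$. Say that a vector $v$ \emph{selects} the indices $k\in I$ which maximize $v\cdot y_k-h(y_k)$. For $i\in I\setminus J$ let $\xi_i$ be a subgradient of $h$ at $y_i$. By strict convexity it selects only $i$. A small vector $v$ selects those $j\in J$ which maximize $v\cdot y_j$.

Suppose that each $\xi_i$ selects $i$, possibly among other indices. The sum $\sum_ih(y_{\pi(i)})$ is the same for all permutations $\pi$ of $I$. Hence $\pi$ maximizes $\sum_i\xi_i\cdot y_{\pi(i)}$ iff each $\xi_i$ selects $\pi(i)$.

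In case (1) both $\xi_1$ and $\xi_2$ select $\{1,2\}$, which gives the statement. In case (2) let $\xi_1,\xi_2,\xi_3$ be short outer normals, in the plane of $T$, to the sides $y_1y_2$, $y_2y_3$, $y_3y_1$. They select $\{1,2\}$, $\{2,3\}$, $\{3,1\}$. The only permutations allowed are the identity and $(123)$.
\end{proof}

\begin{theorem}\label{thm:alt}
If the points $y_i\in\R^d$ of a species $I$ are not collinear, then $\Gamma$ contains the alternating group of $I$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:types} (2) and Proposition \ref{prop:edge}, $\Gamma$ contains the $3$-cycles on every empty triangle. A transitive permutation group generated by $3$-cycles is the alternating group. So it suffices to show that, for every partition of $I$ into two non empty classes, some empty triangle meets both classes.

There are non degenerate triangles meeting both classes: take one point in each class and a third point off their line. Take such a triangle $T$ of least area, and suppose that it contains a further point $y_i$, $i\in I$. Some vertex $v$ of $T$ is in the class not containing $i$. One of the other two vertices, say $v'$, is off the line through $v$ and $y_i$. Then $y_i,v,v'$ form a smaller non degenerate triangle meeting both classes, a contradiction. Hence $T$ is empty.
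\end{proof}\noindent
If points of $M$ do not lie on one geodesic, their lifts are not collinear. Thus Corollary \ref{cor:count} gives the following statement, which contains the first theorem following the conjecture in the introduction.

\begin{theorem}\label{thm:polarized}
Let $U$ be admissible and let $s$ be the number of species with at least two elements. Assume that no species with at least three elements has all its points $y_i$ on one geodesic. Then $\rho$ has at most $2^s$ nodal cells. If $s=1$ it has exactly two, and the reach is maximal.
\end{theorem}

\begin{corollary}\label{cor:ideal}
Let $y_1,\dots,y_N\in\R^d$ be distinct. The set
$$
\{x\in(\R^d)^N\mid\det(e^{x_i\cdot y_j})\neq0\}
$$
has exactly two connected components if the $y_j$ are not collinear, and $N!$ if they are.
\end{corollary}
\begin{proof}
Take one species and $U=0$. Then $\rho(x,t)$ is a positive multiple of $\det(e^{x_i\cdot y_j/t})$. The map $(x,t)\mapsto(x/t,t)$ identifies $\{\rho\neq0\}$ with the product of the set in the statement and $(0,\beta]$. So the first case follows from Theorem \ref{thm:polarized}. If the $y_j$ lie on a line with unit direction $\omega$, the determinant is a positive multiple of $\det(e^{(x_i\cdot\omega)(y_j\cdot\omega)})$. This vanishes iff two of the numbers $x_i\cdot\omega$ coincide \cite{K}.
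\end{proof}

\begin{remark}
Hence the polarized ideal gas in $\R^d$ has two nodal domains at each fixed temperature, for every non collinear $y$. The same holds in a harmonic trap, since by Mehler's formula $\rho(x,t)$ is then a positive multiple of $\det(e^{x_i\cdot L_ty_j})$ with $L_t$ invertible. The corollary also shows that the hypothesis on $y$ in Theorem \ref{thm:polarized} cannot be dropped.
\end{remark}

\section{Nodal cells and interacting species}\noindent
A \emph{pair potential} is an admissible potential
$$
U(x)=\sum_iV_i(x_i)+\sum_{i<j}W_{ij}(x_i-x_j),
$$
where the $W_{ij}=W_{ji}$ are even, and $V_i$ and $W_{ij}$ depend on the indices only through their species.

Every species with at least two elements contains an empty pair, for instance a pair at least distance. Let $\{1,2\}$ and $\{3,4\}$ be empty pairs in two different species, and let $S_0$ be the group generated by $(12)$ and $(34)$. Fix unit vectors $\mu\perp y_1-y_2$ and $\nu\perp y_3-y_4$. We apply Lemma \ref{lem:types} (1) to both species and translate the first one. This shows that there are points $\xi$ of type $S_0$ with
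\begin{equation}\label{eq:face}
\xi_1=z,\qquad\xi_2=z+s\mu,\qquad\xi_3=0,\qquad\xi_4=-s'\nu,
\end{equation}
for all $z\in\R^d$ and all $s,s'$ in a fixed interval around $0$.

Let $x$ be a regular point of type $S_0$. A term of $U$ cancels in $B(0)$ unless it involves both an index in $\{1,2\}$ and an index in $\{3,4\}$. Putting $W:=W_{13}$ and $v_{ik}:=y_i-y_k$, we get
\begin{equation}\label{eq:B}
B(0)=\sum_{a,i\in\{1,2\}}\ \sum_{b,k\in\{3,4\}}(-1)^{a+b+i+k}\ \overline W(x_a-x_b,v_{ik}).
\end{equation}

\begin{theorem}\label{thm:short}
Let $M=\R^d$ and let $U$ be a pair potential with continuous $V_i$ and $W_{ij}$. Assume that, whenever $i$ and $j$ are in different species, $W_{ij}$ is not identically zero and tends to zero at infinity. Then $\Gamma=G^+$ for all $y$ in a dense open set. For these $y$ there are exactly two nodal cells and the reach is maximal.
\end{theorem}
\begin{proof}
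For two indices $1,2$ in one species and two indices $3,4$ in another, put
$$
g_y(z):=\sum_{i,k}(-1)^{i+k}\,\overline W(z,v_{ik}).
$$
The set of all $y$ such that $g_y\not\equiv0$ is open, and we claim that it is dense. Suppose that $g_y\equiv0$ on an open set, and fix $y_2,y_4$. Then $\overline W(z,y_1-y_3)$ is locally the sum of a function of $y_1$ and a function of $y_3$. Being continuous, $\overline W(z,\cdot)$ is therefore affine on a ball which does not depend on $z$. Let $v$ be its centre, let $\omega$ be a unit vector and put $f(r):=\int_0^rW(v+u\omega)\,du$. For all $r,r'\in\R$ we have
$$
f(r)-f(r')=(r-r')\,\overline W(v+r'\omega,v+r\omega),
$$
and the last factor is affine in $r$ near $0$. Taking $r'=0$, we see that $f$ agrees near $0$ with a polynomial $f_0$ of degree at most two. For any $r'$ the polynomial $f_0(r)-f(r')$ is then divisible by $r-r'$, so $f(r')=f_0(r')$. Thus $W$ is affine on every line through $v$. Since it tends to zero at infinity, $W=0$. This contradiction proves the claim.

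Take $y$ such that $g_y\not\equiv0$ for all choices of the four indices, and such that no three $y_i$ are collinear. By Theorem \ref{thm:alt}, $\Gamma$ contains the alternating group of each species. Let $\{1,2\}$ and $\{3,4\}$ be empty pairs in different species, and fix small $s,s'\neq0$. At the point \eqref{eq:face} formula \eqref{eq:B} reads
$$
B(0)=g_y(z)-g_y(z+s\mu)-g_y(z+s'\nu)+g_y(z+s\mu+s'\nu).
$$
By dominated convergence $g_y$ tends to zero at infinity, and a periodic function tending to zero at infinity vanishes. Applying this twice, we see that $B(0)\neq0$ for some $z$. By Proposition \ref{prop:square}, $(12)(34)\in\Gamma$. These elements and the alternating groups generate $G^+$. We conclude by Corollary \ref{cor:count}.
\end{proof}

\begin{remark}
Some condition on the interaction is necessary. For $U=\sum_{i<j}|x_i-x_j|^2$ one separates the centre of mass, and Mehler's formula shows that $\rho(x,t)$ is a positive multiple of $\sum_\sigma\sgn(\sigma)e^{c_t\,x\cdot\sigma y}$, with $c_t>0$. This is a product of one determinant for each species. So two species of at least two particles each have at least four cells, although they interact.
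\end{remark}

\begin{definition}\label{def:coulomb}
A pair potential is \emph{of Coulomb type} if:
\begin{enumerate}
\item the $V_i$ are $C^1$ outside a finite subset of $M$, whose points are called \emph{nuclei};
\item the $W_{ij}$ are $C^1$ on $M\setminus\{0\}$;
\item there are numbers $q_{ij}\neq0$ such that $W_{ij}(z)-q_{ij}/|z|$ extends continuously to $z=0$.
\end{enumerate}
\end{definition}\noindent
We can now prove the Main Theorem.

\begin{theorem}\label{thm:main}
Let $U$ be of Coulomb type and let $y_1,\dots,y_N$ be distinct points which are not nuclei. Then $\Gamma=G^+$. Hence $\rho$ has exactly two nodal cells for every $\beta$, and the reach of $y$ is maximal.
\end{theorem}
\begin{proof}
In the choice of the origin made in section 3, we also require that the segments $[0,y_i]$ contain no lift of a nucleus. This excludes only countably many lines. The following two facts are Propositions \ref{prop:nonzero1} and \ref{prop:nonzero2} of the next section.
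\begin{enumerate}
\item[(a)] If $\{1,2\}$ and $\{3,4\}$ are empty pairs in different species, then $B(0)\neq0$ at some regular point of type $S_0$.
\item[(b)] If the points of a species are collinear and $y_1,y_2,y_3$ are consecutive among them, then some point $x$ satisfies the hypotheses of Proposition \ref{prop:hexagon}.
\end{enumerate}
The $3$-cycles on consecutive triples generate the alternating group. So $\Gamma$ contains the alternating group of each species: by Theorem \ref{thm:alt} if its points are not collinear, and by (b) if they are. For any two species with at least two elements, (a) and Proposition \ref{prop:square} give an element of $\Gamma$ which is a transposition on each of them and the identity elsewhere. All these elements generate $G^+$. We conclude by Corollary \ref{cor:count}.
\end{proof}\noindent
One consequence is that the exact nodes are not those of a product of a spin up determinant and a spin down determinant.

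\begin{corollary}
In Theorem \ref{thm:main} let $\tau,\tau'$ be transpositions in two different species. For all small $t$ the following holds. If $f$ is a continuous real function on $M^N$, odd under $\tau$ and even under $\tau'$, then $f$ vanishes at some point where $\rho(\cdot,t)\neq0$.
\end{corollary}
\begin{proof}
The connected set $D_1(t)$ contains $y$ and $\tau\tau'y$, and $f(\tau\tau'y)=-f(y)$.
\end{proof}

\section{The non vanishing of the exchange sums}\noindent
We keep the hypotheses of Theorem \ref{thm:main} and the origin chosen in its proof. We compute the exchange sums at $x=\epsilon\xi$ as $\epsilon\to0$, that is, near the diagonal.

\begin{definition}
A point $\xi\in\R^n$ is \emph{transversal} if, for all $\sigma\in S(\xi)$ and all $a\neq b$, the vector $\xi_a-\xi_b$ is not of the form $-r\,((\sigma y)_a-(\sigma y)_b)$ with $r\geq0$.
\end{definition}\noindent
For $v\neq0$ and $w$ outside the closed ray $\{-rv\mid r\geq0\}$ we put
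$$
\lambda(w,v):=\frac1{|v|}\log\Big(|w|+\frac{w\cdot v}{|v|}\Big),
$$
and for $\xi,z\in\R^n$ we put
$$
L(\xi,z):=\sum_{a<b}q_{ab}\,\lambda(\xi_a-\xi_b,z_a-z_b).
$$

\begin{lemma}\label{lem:limit}
Let $\xi$ be transversal. For small $\epsilon>0$ the point $\epsilon\xi$ lies in $\mathcal N$ and is $C^1$-regular. For $\sigma\in S(\xi)$ we have
$$
\overline U(\epsilon\xi,\sigma y)=C(\epsilon)-L(\xi,\sigma y)+o(1)\qquad(\epsilon\to0),
$$
where $C(\epsilon)$ does not depend on $\sigma$.
\end{lemma}
\begin{proof}
The segments $[\epsilon\xi_a,y_i]$ tend to $[0,y_i]$, so they avoid the nuclei, and $\overline{V_a}(\epsilon\xi_a,y_i)\to\overline{V_a}(0,y_i)$.

Let $w=\xi_a-\xi_b$ and $v=(\sigma y)_a-(\sigma y)_b=y_i-y_j$. On a torus the segment $[0,v]$ contains no lattice point $m\neq0$. Indeed $y_j$ and $y_j+m$ would both lie in the convex set $Q$, which injects into $M$. Hence $W_{ab}-q_{ab}/|\cdot|$ is continuous near $[0,v]$, and its mean along $[\epsilon w,v]$ tends to its mean along $[0,v]$. By transversality $[\epsilon w,v]$ does not contain $0$. This proves the regularity. For the singular part, an elementary integration gives
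$$
\int_0^1\frac{ds}{|(1-s)\epsilon w+sv|}=\frac1{|v-\epsilon w|}\log\frac{|v|+\epsilon|w|+|v-\epsilon w|}{|v|+\epsilon|w|-|v-\epsilon w|}.
$$
Since $|v-\epsilon w|=|v|-\epsilon\,w\cdot v/|v|+O(\epsilon^2)$, this equals
$$
\frac1{|v|}\log\frac{2|v|}{\epsilon}-\lambda(w,v)+o(1).
$$
Now sum over all the terms of $U$. The contributions which do not involve $\xi$ are only permuted when $\sigma$ changes, and their sum is $C(\epsilon)$.
\end{proof}\noindent
A quantity independent of $\sigma$ cancels in $B(0)$ and in the sums \eqref{eq:ell}. So the limits of the exchange sums are obtained by replacing $\overline U$ with $-L$.

\begin{proposition}\label{prop:nonzero1}
Let $\{1,2\}$ and $\{3,4\}$ be empty pairs in different species. Then $B(0)\neq0$ at some regular point of type $S_0$.
\end{proposition}
\begin{proof}
The points of type $S_0$ form an open subset of the linear space
$$
(\xi_1-\xi_2)\cdot(y_1-y_2)=(\xi_3-\xi_4)\cdot(y_3-y_4)=0.
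$$
The transversal ones are dense among them. Indeed, for the pairs $\{1,2\}$ and $\{3,4\}$ the condition only asks that $\xi_1\neq\xi_2$ and $\xi_3\neq\xi_4$. For any other pair the map $\xi\mapsto\xi_a-\xi_b$ sends the linear space onto $\R^d$, and only finitely many rays are excluded. Put
$$
g(z):=\sum_{i\in\{1,2\}}\sum_{k\in\{3,4\}}(-1)^{i+k}\lambda(z,v_{ik}).
$$
By Lemma \ref{lem:limit} and the cancellation used in \eqref{eq:B}, the value of $B(0)$ at $\epsilon\xi$ tends to
$$
-q_{13}\sum_{a\in\{1,2\}}\sum_{b\in\{3,4\}}(-1)^{a+b}g(\xi_a-\xi_b).
$$
Suppose that this vanishes for all transversal $\xi$ of type $S_0$. By continuity it then vanishes at the points \eqref{eq:face}, whenever $z$ is outside the four closed rays $\{-rv_{ik}\mid r\geq0\}$ and $s,s'$ are small. Differentiating in $s$ and $s'$ gives $\partial_\mu\partial_\nu g=0$ outside these rays. This contradicts the next lemma.
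\end{proof}

\begin{lemma}
Let $y_1,\dots,y_4\in\R^d$ be distinct, and let $\mu\perp y_1-y_2$ and $\nu\perp y_3-y_4$ be unit vectors. Then $\partial_\mu\partial_\nu g$ is not identically zero.
\end{lemma}
\begin{proof}
We group the four vectors $v_{ik}$ by direction and write
$$
g(z)=\sum_{|\omega|=1}c(\omega)\log(|z|+z\cdot\omega),\qquad
c(\omega):=\sum_{v_{ik}/|v_{ik}|=\omega}\frac{(-1)^{i+k}}{|v_{ik}|}.
$$
Two vectors $v_{ik}$ with opposite signs $(-1)^{i+k}$ differ by $\pm(y_1-y_2)$ or $\pm(y_3-y_4)$, so they are distinct. Therefore
\begin{equation}\label{eq:class}
c(\omega)\neq0\quad\text{if exactly one or two of the $v_{ik}$ have direction $\omega$.}
\end{equation}
Assume $\partial_\mu\partial_\nu g=0$. We derive a contradiction in three steps.
\smallskip\par\noindent
(1) {\it If $c(\omega)\neq0$, then $\omega$ is parallel to $\mu$ or to $\nu$.} Let a prime denote orthogonal projection onto $\omega^\perp$. We have
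$$\log(|z|+z\cdot\omega)=\log|z'|^2-\log(|z|-z\cdot\omega).$$
So near the point $-\omega$ the function $g$ is $c(\omega)\log|z'|^2$ plus a smooth function. Hence
$$
\partial_\mu\partial_\nu\log|z'|^2=\frac{2\,\mu'\cdot\nu'}{|z'|^2}-\frac{4(\mu'\cdot z')(\nu'\cdot z')}{|z'|^4}
$$
is bounded near $z'=0$. Being homogeneous of degree $-2$, it vanishes. Suppose $\mu'\neq0$. Taking $z'=\mu'$ gives $\mu'\cdot\nu'=0$. Then $(\mu'\cdot z')(\nu'\cdot z')=0$ for all $z'$, so $\nu'=0$.
\smallskip\par\noindent
(2) {\it We have $c(\omega)=c(-\omega)$ for all $\omega$.} Note that $\partial_\omega\log(|z|\pm z\cdot\omega)=\pm1/|z|$. If $\mu$ and $\nu$ are independent, (1) gives
$$
0=\partial_\mu\partial_\nu g=\big(c(\mu)-c(-\mu)\big)\,\partial_\nu\frac1{|z|}+\big(c(\nu)-c(-\nu)\big)\,\partial_\mu\frac1{|z|},
$$
and both coefficients vanish. If $\nu=\pm\mu$, the same holds with the first term only.
\smallskip\par\noindent
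(3) Suppose first that the four $v_{ik}$ lie on one line through $0$. This line contains $y_1-y_2$ and $y_3-y_4$, so it is orthogonal to $\mu$ and $\nu$. By (1) all the $c(\omega)$ vanish, and by \eqref{eq:class} the four vectors have the same direction. Their lengths $l_{ik}$ then satisfy
$$
l_{13}+l_{24}=l_{14}+l_{23},\qquad l_{13}^{-1}+l_{24}^{-1}=l_{14}^{-1}+l_{23}^{-1}.
$$
The two pairs of lengths have the same sum and the same product. So $v_{13}$ equals $v_{14}$ or $v_{23}$, which is impossible.

Otherwise some line through $0$ contains exactly one or two of the $v_{ik}$. By \eqref{eq:class} and (2) it contains two, which are opposite vectors with the same sign $(-1)^{i+k}$. The same argument applies to the remaining two vectors. Thus $v_{24}=-v_{13}$ and $v_{23}=-v_{14}$, while $v_{13}$ and $v_{14}$ are independent. By (1), one of $v_{13},v_{14}$ is parallel to $\mu$ and the other to $\nu$. Now
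$$
y_1-y_2=v_{13}+v_{14},\qquad y_4-y_3=v_{13}-v_{14}.
$$
The vector parallel to $\mu$ is orthogonal to $v_{13}+v_{14}$, which forces $v_{13}\cdot v_{14}<0$. The vector parallel to $\nu$ is orthogonal to $v_{13}-v_{14}$, which forces $v_{13}\cdot v_{14}>0$. This is the required contradiction.
\end{proof}

\begin{proposition}\label{prop:nonzero2}
Assume that the points of a species lie on a line with unit direction $\omega$. Let $y_1,y_2,y_3$ be consecutive among them, with $a_1<a_2<a_3$. Then there is a $C^1$-regular point whose type $S$ is the symmetric group on $\{1,2,3\}$ and at which $\ell_1,\ell_2,\ell_3$ are non zero.
\end{proposition}
\begin{proof}
Consider the point obtained from $y$ by replacing both $y_1$ and $y_3$ with $y_2$. By the rearrangement inequality its type is $S$. The same holds for every nearby point $\xi^0$ with $\xi^0_1=\xi^0_2=\xi^0_3$. We choose such a $\xi^0$ satisfying the transversality condition for all pairs $\{a,b\}$ not contained in $\{1,2,3\}$.

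Let $\mu$ be a unit vector orthogonal to $\omega$ and let $\delta>0$. Define $\xi$ from $\xi^0$ by adding $0$, $\delta\mu$, $3\delta\mu$ to the first three entries. Since $\mu\cdot y_i$ is constant on the species, $\xi$ has type $S$. For small $\delta$ it is transversal.

For $\{j,j',j''\}=\{1,2,3\}$ we put $|\xi_{j'}-\xi_{j''}|=\delta m_j$ and $|a_{j'}-a_{j''}|=h_j$. Thus $(m_1,m_2,m_3)=(2,3,1)$. The pair $\{j',j''\}$ contributes $q_{12}\log(\delta m_j)/h_{\sigma^{-1}(j)}$ to $L(\xi,\sigma y)$. As $\delta\to0$, the total contribution of the pairs not contained in $\{1,2,3\}$ has a limit. This limit is independent of $\sigma\in S$, because $\xi^0_1=\xi^0_2=\xi^0_3$. Hence
$$
L(\xi,\sigma y)=C'(\delta)+q_{12}\sum_{j=1}^3\frac{\log m_j}{h_{\sigma^{-1}(j)}}+o(1),
$$
with $C'(\delta)$ independent of $\sigma$. We evaluate $\ell_k$ at $\epsilon\xi$, and let first $\epsilon$ and then $\delta$ tend to zero. By Lemma \ref{lem:limit} the limit is
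$$
-q_{12}\sum_{j=1}^3\log m_j\sum_{\pi\in S}\sgn(\pi)\,\frac{a_{\pi(k)}}{h_{\pi(j)}}.
$$
The inner sum vanishes for $j=k$. For the two indices $j,j'$ different from $k$ it takes opposite values, equal up to sign to
$$
\det\begin{pmatrix}1&1&1\\ a_1&a_2&a_3\\ h_1^{-1}&h_2^{-1}&h_3^{-1}\end{pmatrix}
=\frac{a_3-a_2}{h_1}-\frac{a_3-a_1}{h_2}+\frac{a_2-a_1}{h_3}=1.
$$
So the limit of $\ell_k$ is $\pm q_{12}\log(m_j/m_{j'})\neq0$. It suffices to take $\delta$ small and then $\epsilon$ small.
\end{proof}\noindent
This proves facts (a) and (b), and with them Theorem \ref{thm:main}.

\end{document}
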